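# Unflattened for Every Label – How Angle-Encoded Inputs Certify Training Gradients at Every Depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barren plateaus are usually diagnosed from the output of a deep random circuit on one input, whereas supervised training uses a loss that couples many inputs and labels. Strobl et al. showed that a shared random rotation of angle-encoded data certifies dataset-averaged output variance of order $1/n$ for the off-diagonal ansatz on $n$ qubits, assuming Haar or exact 2-design sampling. We remove this assumption and extend the certificate to the training loss. For $L\ge4$ layers with independent uniform parameters, let $w=\Theta(\min\{n,\sqrt L\})$. After a classical test that ignores the labels, the mean squared error has variance $\Omega(w^{-3})$. The expected squared gradient norm of every layer obeys the same bound, so that of the full gradient is $\Omega(1/n)$ for every labelling and depth. Matchgate circuits satisfy these bounds without preprocessing. The exponent three is optimal in the deep limit. The output variance itself is $\Theta(1/w)$ for all but a fraction of inputs that is exponentially small in $w$. In deep circuits one rotation covers every nonzero input, up to a sharp threshold of $n/2$ data dimensions. The guarantees concern random initialization and do not imply convergence of training.

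## I. Introduction

A parameterized quantum circuit has a barren plateau (BP) when its gradients at random initialization are exponentially small in the qubit number $n$ [2]. Most criteria examine the output $f_\theta(\rho)=\operatorname{Tr}[U(\theta)\rho U^\dagger(\theta)O]$ on a single state. If $U$ is drawn from a 2-design of the dynamical Lie group and $\mathrm iO$ belongs to its algebra, the output variance follows from the algebraic purities of $\rho$ and $O$ [3], [4].

Strobl, Mejia, Kuehn and Streit [1] evaluated this purity for $R_y$-encoded product states. For the off-diagonal ansatz, which is generated by neighboring $XX$ and $YY$ terms, they found

$$
\operatorname{Var}_\theta f_\theta=\frac{2\mathcal P}{n(n-1)},\qquad 
\mathcal P=\sum_{\substack{j<k\\ k-j\text{ odd}}}g_{jk}^2,\qquad 
g_{jk}=\sin\phi_j\sin\phi_k\prod_{j<l<k}\cos\phi_l .\tag{1}
$$

The purity vanishes on computational-basis inputs and has mean $\mu_n=n/3+\mathcal O(1)$ under uniform angles. Their preprocessing draws a shared rotation and keeps it if the dataset's mean purity reaches $\mu_n/2$. This certifies mean output variance $\Theta(1/n)$, and their bound on the acceptance probability tends to $1/5$. They point out that the certificate assumes a design, controls only a dataset average, and says nothing about the gradient of the supervised loss

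$$
\mathcal L(\theta)=\mathbb E_{\mathcal D}\big[(f_\theta(\rho)-y)^2\big].\tag{2}
$$

Purity alone cannot close the last gap. Take the states $V\rho V^\dagger$, with $V$ Haar distributed in the dynamical Lie group, and give them all the label zero. Each has the same purity as $\rho$, yet $\mathcal L$ is constant by invariance of the Haar measure. A guarantee for training must therefore use the structure of the encoding.

Earlier work approaches these questions from several sides. Thanasilp et al. [5] transfer upper bounds from outputs to supervised losses. Ma and Li [6] bound nonlinear-loss gradients from below in terms of an alignment factor that must be controlled separately. Schatzki et al. [7] treat a loss that is linear in the outputs, with a variance that depends on the labels. Kerenidis [8] and Xie et al. [9] give gradient variances for readouts outside the algebra, with exact rates under Haar or design ensembles.

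At finite depth, Letcher et al. [10] reduce second moments to Clifford circuits, and Monbroussou et al. [11] use stochastic matrices for circuits of planar rotations. Random-walk descriptions of Majorana pairs in brickwork circuits appear in [12]–[14]. We use this known second-moment reduction. Our main new step bounds the fourth-order quantity $\operatorname{Var}\mathcal L$ from below by second moments, uniformly over labels.

Keeping the circuits, readouts and encoding of [1], we (i) determine the order of the output variance at every depth; (ii) isolate Fourier coefficients of $\mathcal L$ that neither labels nor other samples can cancel; (iii) certify the loss variance and the gradient of every layer for both circuit families; (iv) extend the shared-rotation guarantee to individual inputs and populations; and (v) prove that the resulting exponent is optimal for deep circuits. Section II fixes the setting, Section III states and derives the results, and Section IV discusses their scope.

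## II. Background

*a) Preconditioning:* As in [1], a nonzero input $x\in\mathbb R^D$ is rotated by a Haar-random $Q\in SO(D)$ shared by all samples. Here $D\ge2n$, after zero padding if necessary. The angle $\phi_k$ is the polar angle of $((Qx)_{2k-1},(Qx)_{2k})$, set to zero if this pair vanishes. For fixed $x$, the vector $Qx$ has the direction of a standard Gaussian vector, so the $n$ angles are independent and uniform.

*b) Circuits:* We take $n\ge4$ qubits and $L\ge4$ layers of rotations $R_P(\theta)=e^{-\mathrm i\theta P/2}$, with independent parameters uniform on $[0,2\pi)$. An off-diagonal layer applies $R_{XX}$ and $R_{YY}$ to the bonds $(j,j+1)$ with odd $j$, and then to those with even $j$. A matchgate layer applies $R_Z$ to each qubit and then $R_{XX}$ to each bond.

Both circuits act on chains of $N$ Majorana modes $c_1,\dots,c_N$ (Appendix A). The off-diagonal circuit has two independently parameterized chains A and B with $N=n$. The matchgate circuit has one chain with $N=2n$. In each chain, a layer consists of an *odd sublayer* of planar rotations on $(1,2),(3,4),\dots$, followed by an *even sublayer* on $(2,3),(4,5),\dots$.

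*c) Encoding and Measurement:* The input state is $\bigotimes_kR_y(\phi_k)|0\rangle$, and we write $s_k=\sin^2\phi_k$. The readout is $X_iX_{i+1}+Y_iY_{i+1}$ for the off-diagonal circuit and $Z_i$ for matchgates. It selects the mode pair $o=(i,i+1)$ or $o=(2i-1,2i)$, respectively. If $u,v$ are the corresponding rows of a chain's total rotation, then

$$
f_\theta=\sum_{\text{chains}}\pm\sum_{a<b}C_{ab}\Gamma_{ab},\qquad C_{ab}=u_av_b-u_bv_a,\qquad \Gamma_{ab}=\langle\mathrm ic_ac_b\rangle_\rho .\tag{3}
$$

The only entries above the diagonal of $\Gamma$ that can be nonzero are

$$
\begin{aligned}
&\text{chain A:}&&\Gamma_{jk}=-g_{jk}\quad(j\text{ odd},\ k\text{ even}),\\
&\text{chain B:}&&\Gamma_{jk}=-g_{jk}\quad(j\text{ even},\ k\text{ odd}),\\
&\text{matchgate:}&&\Gamma_{2k-1,2k}=-\cos\phi_k,\qquad\Gamma_{2j,2k-1}=-g_{jk}\quad(j<k).
\end{aligned}\tag{4}
$$

The data distribution $\mathcal D$ may be empirical or a population, and the labels need only satisfy $\mathbb E_{\mathcal D}y^2<\infty$.

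Our test inspects an interval $W$ of

$$
w=\min\big\{n,\ \max\{4,\lfloor\sqrt L/16\rfloor\}\big\}=\Theta(\min\{n,\sqrt L\})
$$

qubits containing the readout. Let $E$ be the set of even $j$ with $\{j,j+1,j+2\}\subseteq W$, and let $q=|E|\ge w/5$. We define

$$
\kappa(\phi)=\frac1q\sum_{j\in E}s_js_{j+1},\qquad \hat\kappa=\mathbb E_{\mathcal D}\,\kappa .\tag{5}
$$

**Table I: Notation**

| Symbol | Meaning |
|---|---|
| $w$, $q$ | Window size and number of tested bonds |
| $\kappa$, $\hat\kappa$ | Local purity score and its data average |
| $p_{ab}$ | Circuit weight $\mathbb E_\theta C_{ab}^2$ |
| $M_{ab}$ | Data weight $\mathbb E_{\mathcal D}\Gamma_{ab}^2$ |
| $\nabla_t$ | Gradient in the parameters of layer $t$ |
| $c$, $c'$ | Positive absolute constants, which may change between formulas |

## III. Results

We measure the variation of the training loss by

$$
\Lambda=\min\Big\{\operatorname{Var}_\theta\mathcal L,\ \min_{1\le t\le L}\mathbb E_\theta\|\nabla_t\mathcal L\|^2\Big\}.
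$$

Partial derivatives have mean zero by periodicity, so $\mathbb E_\theta\|\nabla_t\mathcal L\|^2$ is the sum of the gradient variances in layer $t$.

**Main result.** For all $n,L\ge4$, every readout position, every distribution of encoding angles and every labelling,

$$
\Lambda\ge c\,\hat\kappa^2\,w^{-3}\quad\text{(off-diagonal)},\qquad\qquad \Lambda\ge c\,w^{-3}\quad\text{(matchgate)}.\tag{6}
$$

For every distribution of nonzero classical inputs, a shared rotation satisfies

$$
\Pr_Q\big[\hat\kappa\ge\tfrac1{16}\big]\ \ge\ \max\big\{\tfrac15,\ 1-2e^{-q/32}\big\}.\tag{7}
$$

Since $w^2\le4L$, summing (6) over layers gives

$$
\mathbb E_\theta\|\nabla\mathcal L\|^2\ \ge\ cL/w^3\ \ge\ c'/n\tag{8}
$$

for matchgates, and for the off-diagonal circuit whenever $\hat\kappa\ge1/16$. The following paragraphs prove these statements.

*a) Finite-Depth Regime:* Place two particles on the readout pair $o$ and traverse the circuit backward. At each gate, exchange the contents of its two modes with probability $1/2$. Then $p_{ab}$ is the probability that the particles finish on $\{a,b\}$. The coefficients $C_{ab}$ have mean zero and are uncorrelated (Appendix A). Hence, for any input state,

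$$
\operatorname{Var}_\theta f_\theta=\sum_{\text{chains}}\sum_{a<b}p_{ab}\Gamma_{ab}^2 .\tag{9}
$$

The weights can be computed in $\mathcal O(n^2L)$ operations. They become uniform as $L\to\infty$, which recovers (1).

Let $\pi_a$ be the final occupation probability of mode $a$. Appendix B proves

$$
p_{ab}\ge c\,w^{-2}\ \text{ for modes }a<b\text{ belonging to }W,\qquad p_{ab}\le\pi_a\pi_b,\qquad \max_a\pi_a\le c'/w .\tag{10}
$$

For fixed $a$, the observables $\mathrm ic_ac_b$ with $b\neq a$ anticommute pairwise, so $\sum_b\Gamma_{ab}^2\le1$. Using $\pi_a\pi_b\le(\pi_a^2+\pi_b^2)/2$ and $\sum_a\pi_a=2$, each chain contributes at most $\frac12\sum_a\pi_a^2\le c'/w$ to (9).

For a lower bound, keep the pairs $(j,j+1)$ of chain B with $j\in E$. For matchgates, keep all pairs in $W$. Their squared entries sum to at least $w-1$, by the product-state formula of [1, Eq. (2)] applied to $W$. Every encoded input therefore satisfies

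$$
\frac{c\,\kappa(\phi)}{w}\le\operatorname{Var}_\theta f_\theta\le\frac{c'}w\quad\text{(off-diagonal)},\qquad\qquad \operatorname{Var}_\theta f_\theta=\Theta(1/w)\quad\text{(matchgate)}.\tag{11}
$$

*b) Supervised Loss:* In chain B, or in the matchgate chain, let $\mathcal S=\{(2j,2k-1):1\le j<k\le N/2\}$. The central inequality is

$$
\Lambda\ \ge\ \frac14\sum_{(a,b)\in\mathcal S}\big(p_{ab}M_{ab}\big)^2 .\tag{12}
$$

Its right side is classically computable and contains no labels.

We derive a slightly more general form. Fix one chain and one sublayer of its first layer, with angles $\vartheta$. Let $\mathbb E'$ average over the data and over any earlier gates of that chain, and put $\bar{\mathcal L}=\mathbb E'(f_\theta-y)^2$. By Jensen's inequality, it suffices to bound the variance and gradients of $\bar{\mathcal L}$ from below.

A *block* is a pair of distinct gates $j<k$ in this sublayer. Let $H$ be the $2\times2$ submatrix linking their modes in the covariance that enters the sublayer. Let $B$ be the same submatrix of the coefficients $C$, formed from the later gates only. Call the block *regular* if products of distinct entries of $H$ vanish under $\mathbb E'$. With

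$$
\Delta=\mathbb E'\big[H_{11}^2+H_{22}^2-H_{12}^2-H_{21}^2\big],\qquad \beta=\tfrac14\,\mathbb E_\theta\|B\|_F^2,
$$

we claim that

$$
\Lambda\ \ge\ \frac14\sum_{\text{regular blocks}}\beta^2\Delta^2 .\tag{13}
$$

First consider the output as a function of $\vartheta$. A planar rotation can be written as

$$
r(\vartheta)=\sum_{\epsilon=\pm1}e^{\mathrm i\epsilon\vartheta}\eta_\epsilon\eta_\epsilon^\dagger,\qquad\eta_\epsilon=(1,-\mathrm i\epsilon)^T/\sqrt2 .
$$

By (3), every frequency of $f_\theta$ thus has entries in $\{0,\pm1\}$, and at most two of them are nonzero. The frequency $\omega=\epsilon e_j+\delta e_k$, with $\epsilon,\delta=\pm1$, arises only from the term $\operatorname{Tr}[B^Tr(\vartheta_j)Hr(\vartheta_k)^T]$. Its coefficient is $\pm\alpha_\omega h_\omega$, where

$$
\alpha_\omega=\eta_\epsilon^TB\eta_\delta,\qquad h_\omega=\tfrac12\big(H_{11}+\mathrm i\delta H_{12}+\mathrm i\epsilon H_{21}-\epsilon\delta H_{22}\big).
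$$

Now examine the doubled frequency $2\omega$ in $(f_\theta-y)^2$. It does not occur in $y^2$ or $yf_\theta$. If two frequencies of $f_\theta$ sum to $2\omega$, both agree with $\omega$ at $j$ and $k$. Neither can have a third nonzero entry, so both equal $\omega$. For a regular block, the coefficient of $\bar{\mathcal L}$ at $2\omega$ is therefore exactly

$$
\alpha_\omega^2\,\mathbb E'h_\omega^2=\tfrac14\Delta\,\alpha_\omega^2 .\tag{14}
$$

Parseval's identity and Jensen's inequality give

$$
\operatorname{Var}\bar{\mathcal L},\ \ \mathbb E\|\nabla_1\bar{\mathcal L}\|^2\ \ge\ \sum_{\text{regular blocks}}\frac{\Delta^2}{16}\sum_{\epsilon,\delta}\big(\mathbb E|\alpha_\omega|^2\big)^2 .\tag{15}
$$

The same bound holds for each later layer $t\ge2$. Write $\mathbb E_t$ for the average over that layer with all other parameters fixed, and abbreviate $\alpha=\alpha_\omega$. Appendix A shows that $\mathbb E_t\alpha=0$. For $\psi=\alpha|\alpha|$, the Cauchy–Schwarz and Jensen inequalities imply

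$$
\operatorname{Var}_t(\psi)\;\mathbb E_t|\alpha|^2\ \ge\ \big|\mathbb E_t[\psi\bar\alpha]\big|^2=\big(\mathbb E_t|\alpha|^3\big)^2\ \ge\ \big(\mathbb E_t|\alpha|^2\big)^3 .
$$

Moreover, $\|\nabla_t\psi\|\le2|\alpha|\,\|\nabla_t\alpha\|=\|\nabla_t(\alpha^2)\|$. The Poincaré inequality on the torus, $\operatorname{Var}_t\psi\le\mathbb E_t\|\nabla_t\psi\|^2$, then yields

$$
\mathbb E\|\nabla_t(\alpha^2)\|^2\ \ge\ \mathbb E\big[(\mathbb E_t|\alpha|^2)^2\big]\ \ge\ \big(\mathbb E|\alpha|^2\big)^2 .
$$

Differentiating (14) and applying Parseval's identity extends (15) to $\nabla_t$.

Since $\eta_{\pm1}$ are orthonormal, the four numbers $\mathbb E|\alpha_\omega|^2$ of a block sum to $4\beta$. Their squares sum to at least $4\beta^2$, which proves (13).

To obtain (12), choose the first odd sublayer. By (4), the block $(j,k)$ has just one possibly nonzero entry, $H_{21}=\Gamma_{2j,2k-1}$. It is therefore regular, with $\Delta=-M_{2j,2k-1}$. The sublayer spreads the block's weight equally over its four pairs, so $\beta=p_{2j,2k-1}$. This proves (12). It also explains the absence of cancellation: every sample contributes to (14) with the same phase.

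*c) Floor-Free Regime:* Following [1], we call the off-diagonal family floor-free because its purity vanishes on computational-basis inputs. Keeping the pairs $(j,j+1)$ with $j\in E$ in (12) and using (10) gives

$$
\Lambda\ \ge\ cw^{-4}\sum_{j\in E}\big(\mathbb E_{\mathcal D}s_js_{j+1}\big)^2\ \ge\ cw^{-4}q\,\hat\kappa^2 .
$$

This is the first part of (6).

The tested bonds are disjoint. For a fixed input and random $Q$, the score $\kappa$ is thus an average of $q$ independent variables in $[0,1]$ with mean $1/4$. Hoeffding's inequality gives

$$
\Pr_Q[\kappa<\tfrac18]\le e^{-q/32}.\tag{16}
$$

Let $\tau(Q)$ be the fraction of inputs with $\kappa<1/8$. Then $\mathbb E_Q\tau\le e^{-q/32}$, and $\tau\le1/2$ implies $\hat\kappa\ge1/16$. Markov's inequality proves the second bound in (7). The first follows from $\mathbb E_Q\hat\kappa=1/4$ and $\hat\kappa\le1$, because $(\frac14-\frac1{16})/(1-\frac1{16})=\frac15$.

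Equations (11) and (16) also certify individual inputs:

- For a dataset of $m$ points, every point has output variance $\Theta(1/w)$ with probability at least $1-me^{-q/32}$.
- For any population, this holds outside a fraction $e^{-q/64}$ of inputs with probability at least $1-e^{-q/64}$.

When $L\ge256n^2$, so that $w=n$, Appendix C adds two results. First, for large $n$, every rotation accepted by the original test of [1] already gives $\Lambda=\Omega(n^{-3})$ for all labels. Second, for inputs from $\mathbb R^d$ padded to $\mathbb R^D$, there is a sharp threshold at $d=n/2$:

- Fix $0<\varepsilon<1/2$. If $d\le(\frac12-\varepsilon)n$ and $n$ is large, then with probability $1-e^{-\Omega(n)}$ one rotation gives $\kappa\ge c_\varepsilon>0$ for every nonzero input.
- If $d>n/2$, every rotation has a nonzero input on which $f_\theta$ vanishes identically.

Finally, (6) does not depend on how the angles were produced. With one qubit per feature, the injective rescaling $\phi_k=\frac\pi2+\frac12\arctan x_k$ gives $\kappa>1/4$ on every input. It obtains the same guarantees without discarding information.

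*d) Floored Regime:* Matchgates need no test. Write $m_k=\mathbb E_{\mathcal D}s_ks_{k+1}=M_{2k,2k+1}$. Equation (12) covers the case in which many $m_k$ are large. For the remaining case we apply (13) to the first even sublayer.

For $2\le k\le n-1$, take the block formed by the gates on $(2k-2,2k-1)$ and $(2k,2k+1)$. Its entry $H_{21}=-\cos\phi_k$ is unchanged by the preceding $R_Z$ gates. The entries $H_{11}$, $H_{22}$ and $H_{12}$ link the qubit pairs $(k-1,k)$, $(k,k+1)$ and $(k-1,k+1)$. Each is the corresponding $g$ times a sine or cosine of each of the two $R_Z$ angles, up to sign. The four entries have different frequency supports in these angles, so the block is regular. Dropping the term $H_{12}^2$ gives

$$
|\Delta_k|\ \ge\ 1-\mathbb E_{\mathcal D}s_k-\tfrac14(m_{k-1}+m_k).
$$

The even sublayer equalizes the block's weights, and the odd sublayer fixes the pair $(2k-1,2k)$. Hence $\beta=p_{2k-1,2k}$.

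Since $s_k+s_{k+1}\le1+s_ks_{k+1}$, any four consecutive qubits $k-1,\dots,k+2$ satisfy

$$
|\Delta_k|+|\Delta_{k+1}|+\tfrac14m_{k-1}+\tfrac32m_k+\tfrac14m_{k+1}\ \ge\ 1 .
$$

One of these five quantities is therefore at least $1/4$. The window contains $\lfloor w/4\rfloor$ disjoint groups of four qubits. Averaging (12) and (13) and using (10) gives $\Lambda\ge cw^{-4}\lfloor w/4\rfloor$, which completes the proof of (6).

*e) Sharpness:* Take zero labels. Let the angles be uniform on $\{\pi/2,3\pi/2\}^n$ for the off-diagonal circuit, so that $\hat\kappa=1$, and uniform on $\{0,\pi\}^n$ for matchgates. Appendix D shows that

$$
\lim_{L\to\infty}\operatorname{Var}_\theta\mathcal L=\mathcal O(n^{-3}),\qquad\lim_{L\to\infty}\mathbb E_\theta\|\nabla_{\lfloor L/2\rfloor}\mathcal L\|^2=\mathcal O(n^{-3}).\tag{17}
$$

The exponent in (6) is thus optimal in the deep limit, for both the variance and the layer gradients.

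## IV. Conclusion

For both polynomial circuit families of [1], the $R_y$ encoding produces Fourier components of the training loss that no labelling can remove. Their size is controlled by the same second moments that determine the output variance. A classical check of the inputs therefore excludes a BP of the mean squared error at every depth $L\ge4$. Table II compares the guarantees.

**Table II: Guarantees at random initialization.** The loss columns hold for every labelling.

| Family and ensemble | Test | Output variance | $\Lambda$ | $\mathbb E\Vert\nabla\mathcal L\Vert^2$ |
|---|---|---|---|---|
| Off-diagonal, 2-design [1] | Mean purity $\ge\mu_n/2$ | Dataset mean $\Theta(1/n)$ | Not covered | Not covered |
| Off-diagonal, depth $L$ | $\hat\kappa\ge1/16$ | $\Theta(1/w)$ wherever $\kappa\ge1/8$ | $\Omega(w^{-3})$ | $\Omega(L/w^3)$ |
| Matchgate, 2-design [1] | None | $\Theta(1/n)$ | Not covered | Not covered |
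| Matchgate, depth $L$ | None | $\Theta(1/w)$ | $\Omega(w^{-3})$ | $\Omega(L/w^3)$ |

These are second-moment statements at initialization. They do not show that optimization converges or that the model fits the labels. The proof uses the squared loss and a single encoding block, so other losses and data re-uploading remain open. We also have not shown that $w^{-3}$ is optimal at intermediate depths.

The constants in (10) are not optimized, and (9) and (12) should be evaluated directly at practical sizes. Both circuit families are classically simulable [15], so the results imply no quantum advantage.

## Appendix A: Circuit Ansatzes

*a) Majorana Chains:* We use the standard free-fermion description [15], [16]. Put $\xi_k=Z_1\cdots Z_{k-1}X_k$ and $\zeta_k=Z_1\cdots Z_{k-1}Y_k$. For $j<k$,

$$
\mathrm i\xi_k\zeta_k=-Z_k,\qquad \mathrm i\zeta_j\xi_k=-X_jZ\cdots ZX_k,\qquad \mathrm i\xi_j\zeta_k=Y_jZ\cdots ZY_k .
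$$

Chain A is $(\zeta_1,\xi_2,\zeta_3,\dots)$, chain B is $(\xi_1,\zeta_2,\xi_3,\dots)$, and the matchgate chain is $(\xi_1,\zeta_1,\xi_2,\zeta_2,\dots)$.

Every gate generator has the form $\pm\mathrm ic_ac_{a+1}$ in one chain. The gate rotates these two modes by its parameter, up to an irrelevant sign, and fixes all others. This gives (3). Every bilinear other than the first two types displayed above contains a $Y$ factor. Its expectation vanishes on the encoded states, which gives (4).

*b) Moments:* A gate on $(a,a+1)$ rotates the coefficient vector $(C_{ab},C_{a+1,b})$ for each $b\notin\{a,a+1\}$. It fixes $C_{a,a+1}$ and all remaining coefficients. Suppose that products of distinct coefficients have mean zero before the gate. Since $\mathbb E\sin\theta=\mathbb E\cos\theta=\mathbb E\sin\theta\cos\theta=0$, this remains true afterward, and the two second moments in each rotated vector are replaced by their average. Initially only $C_o$ is nonzero, so induction gives the particle description of $p$.

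The mean action of a sublayer annihilates a coefficient unless its two modes share a gate or are both idle. For $N\ge4$, no pair has this property in both sublayers. The mean action of a complete layer on $C$ is therefore zero. This proves that $\mathbb EC_{ab}=0$ and that $\mathbb E_t\alpha_\omega=0$ for $t\ge2$. Independence of the chains then gives (9).

## Appendix B: Pair Weights

*a) One Particle:* Give bond $(a,a+1)$ the index $a$. Add fictitious bonds $0$ and $N$, which contain only mode $1$ and mode $N$, respectively. In successive sublayers, the bond index of a labelled particle is a simple random walk on $\{0,\dots,N\}$, reflected at the ends. Equivalently, it is a walk on $\mathbb Z$ folded by the map $\operatorname{dist}(\cdot,2N\mathbb Z)$.

The binomial law after $2L-1$ steps is unimodal with maximum $\mathcal O(L^{-1/2})$. Each residue class modulo $2N$ therefore has probability $\mathcal O(L^{-1/2}+N^{-1})$. This proves $\max_a\pi_a\le c'/w$.

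*b) Upper Bound:* The inequality $p_{ab}\le\pi_a\pi_b$ is the usual negative correlation of symmetric exclusion [17]. It holds initially. A gate on $(a,a+1)$ averages $p_{ab}$ with $p_{a+1,b}$, and averages $\pi_a$ with $\pi_{a+1}$. It fixes $p_{a,a+1}$ and cannot decrease $\pi_a\pi_{a+1}$. The inequality is thus preserved.

*c) Lower Bound:* Let $P_1$ and $P_2$ be the transition matrices on pairs for the odd and even sublayers. They are symmetric projections. Their diagonal entries and all other nonzero entries are at least $1/4$.

If $L<64^2$, the window contains at most eight modes. Odd–even transposition sorting realizes any permutation of $h$ consecutive modes in $h$ sublayers [18]. Every pair in $W$ is therefore reachable and has weight at least $4^{-2L}$, which is bounded below by an absolute constant.

Now let $L\ge64^2$, so that $w\le\sqrt L/16$. Let $K=P_1P_2P_1\cdots$ have $L$ factors. Then $(P_2P_1)^L=P_2KK^T$, and hence

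$$
p_z\ \ge\ \frac14\sum_{z'}K(o,z')K(z,z').\tag{18}
$$

We show that these two rows of $K$ overlap. First compare the starting pairs $\{a,b\}$ and $\{a+1,b\}$, with $b\notin\{a,a+1\}$. Use the same exchange coins for both, and follow the labels $a$ and $a+1$. If these labels ever share a gate, flip the coin at the first such gate. This is a measure-preserving involution that exchanges their final positions and leaves label $b$ unchanged. The total variation distance between the two rows is therefore at most the probability that the labels never share a gate.

Until they do, their bond indices move independently, and reflections can only shorten their gap. Half of the gap is thus dominated by $1+S_t$, where $S_t$ has steps $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$. By the reflection principle, the probability of staying positive for $t=L-1$ steps is

$$
\Pr[S_t\in\{0,1\}]\le2\binom{2t}{t}4^{-t}\le\frac2{\sqrt L}.
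$$

Any pair $z$ in $W$ is connected to $o$ by at most $4w$ such moves. The rows $K(o,\cdot)$ and $K(z,\cdot)$ consequently have total variation distance at most $8w/\sqrt L\le1/2$.

By Chebyshev's inequality, each label moves at most $4\sqrt L+1$ modes with probability at least $15/16$. Thus $K(o,\cdot)$ puts mass at least $7/8$ on a set $\mathcal B$ of at most $\min\{N,8\sqrt L+3\}^2=\mathcal O(w^2)$ pairs. It follows that

$$
\sum_{z'\in\mathcal B}\min\{K(o,z'),K(z,z')\}\ge\tfrac38 .
$$

The Cauchy–Schwarz inequality bounds the sum in (18) below by $(3/8)^2/|\mathcal B|$. This completes the proof of (10).

## Appendix C: Input Transformation

Throughout this appendix, $w=n$.

*a) The Original Acceptance Test:* Mark each qubit $j$ independently with probability $s_j$. Then $g_{jk}^2$ is the probability that $j$ and $k$ are consecutive marked qubits. By (1), $\mathcal P$ is the expected number of parity changes along the marked sequence.

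These changes alternate in direction, so the expected number from even to odd is at least $(\mathcal P-1)/2$. At most one ends at qubit $n$, and at most $n/24$ span a distance greater than $24$. If $\mathbb E_{\mathcal D}\mathcal P\ge\mu_n/2$, chain B therefore satisfies

$$
\sum_{(a,b)\in\mathcal S,\ b-a\le24}M_{ab}\ \ge\ \frac{\mu_n}4-\frac n{24}-\frac32=\frac n{24}-\mathcal O(1).
$$

The sum has at most $6n$ terms, so $\sum_{\mathcal S}M_{ab}^2=\Omega(n)$. Equations (10) and (12) give $\Lambda=\Omega(n^{-3})$.

*b) Above the Threshold:* If $d>n/2$, the $\lfloor n/2\rfloor$ linear equations $(Qx)_{2j}=0$ for even $j$ have a nonzero solution. For this input, $\sin\phi_j=0$ on every even qubit. Every pair at odd distance has an even endpoint, so (3) and (4) give $f_\theta\equiv0$.

*c) Below the Threshold:* We use a net argument of the kind familiar from Kashin's theorem [19]. Let $d\le(\frac12-\varepsilon)n$. The subspace $Q\mathbb R^d$ has the same law as the range of a $D\times d$ standard Gaussian matrix. Let $G$ consist of its first $2n$ rows. It suffices to bound $\kappa$ for the angles of $Gz$, uniformly over unit vectors $z$.

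The bound $\Pr[\|G\|>\sqrt{2n}+\sqrt d+t]\le e^{-t^2/2}$ [20] gives $\|G\|\le3\sqrt n$ with probability at least $1-e^{-n/3}$. Set $k=\lceil(1-\varepsilon)n/2\rceil$, so that $k\ge n/4$ and $k-d\ge\varepsilon n/2$. Fix a $\delta$-net of the unit sphere with at most $(3/\delta)^d$ points.

Suppose that the norm bound holds and some unit $z$ has $|(Gz)_{2j}|\le\delta$ on $k$ qubits. A nearby net point then has Euclidean norm at most $4\delta\sqrt n\le8\delta\sqrt k$ on those $k$ coordinates. For a fixed net point and fixed coordinates, the Gaussian small-ball bound $\Pr[\|\mathcal N(0,I_k)\|\le t\sqrt k]\le(\sqrt e\,t)^k$ limits this probability to $(14\delta)^k$. A union bound gives total probability at most

$$
2^n(3/\delta)^d(14\delta)^k\le84^n\delta^{\varepsilon n/2}\le e^{-n}
$$

for sufficiently small $\delta=\delta(\varepsilon)$.

Outside these exceptional events, every unit $z$ has fewer than $k$ qubits with $|(Gz)_{2j}|\le\delta$. Since $\|Gz\|^2\le9n$, at most $\varepsilon n/4$ coordinate pairs have squared radius above $36/\varepsilon$. Thus all but $(\frac12-\frac\varepsilon4)n$ qubits satisfy $s_j\ge\varepsilon\delta^2/36$.

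The $q\ge(n-3)/2$ tested bonds are disjoint, so at least $\varepsilon n/4-3/2$ of them have two such endpoints. For large $n$, this gives $\kappa\ge c_\varepsilon$ simultaneously for all nonzero inputs.

## Appendix D: Extremal Datasets

For the datasets of (17), the nonzero entries of $\Gamma$ are signs that are orthonormal under $\mathbb E_{\mathcal D}$. In each chain they occupy a set $J$ of disjoint mode pairs. The loss is therefore a sum, over independent chains, of

$$
F=\sum_{(a,b)\in J}(u_av_b-u_bv_a)^2 .
$$

The support of one layer contains the identity and generates $SO(N)$. By the Kawada–Itô theorem [21], the total rotation converges in law to Haar measure as $L\to\infty$.

Let $\mathsf X_{ab}$ differentiate along rotations in the plane $(a,b)$, and put $\|\nabla_{SO}F\|^2=\sum_{a<b}(\mathsf X_{ab}F)^2$. Up to sign, these derivatives are the entries of $u\wedge\nabla_uF+v\wedge\nabla_vF$. Hence

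$$
\|\nabla_{SO}F\|\le\|\nabla_uF\|+\|\nabla_vF\|,\qquad\|\nabla_uF\|^2=4\sum_{(a,b)\in J}C_{ab}^2(v_a^2+v_b^2),
$$

with an analogous formula for $\nabla_vF$.

Coordinates of a uniform unit vector have sixth moment $\mathcal O(N^{-3})$. Hölder's inequality therefore gives $\mathbb E\|\nabla_{SO}F\|^2=\mathcal O(N^{-2})$. The smallest nonzero eigenvalue of $-\sum_{a<b}\mathsf X_{ab}^2$ on $SO(N)$ is $N-1$, attained by the vector representation. Thus $\operatorname{Var}F=\mathcal O(N^{-3})$.

For a gate in the middle layer, the rotations before and after it converge to independent Haar matrices. Its derivative is then taken in a uniformly random plane, independent of the total rotation. The second moment of this derivative tends to $\binom N2^{-1}\mathbb E\|\nabla_{SO}F\|^2=\mathcal O(N^{-4})$. Summing over the $N-1$ gates per chain proves (17).
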